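\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Higher cohomology by a left inverse]{Higher cohomology for diagonal actions on $\SL(2,\RR)^d/\Gamma$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

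\begin{document}

\begin{abstract}
We give a short proof of Ram\'irez's theorems on the action of the diagonal subgroup on $\SL(2,\RR)^d/\Gamma$, for $\Gamma$ an irreducible lattice: invariant distributions are the only obstructions in the top degree, and every cocycle of intermediate degree is cohomologous to a constant one. A two-term recursion produces a left inverse of the geodesic vector field in any unitary representation with a spectral gap and no fixed vectors. One formula then gives primitives in all degrees. The argument does not decompose the representation into irreducibles. It loses $2n-1$ derivatives in degree $n$, whereas the original estimates multiply the Sobolev order by a factor exponential in $d$. We also correct one clause of the original estimate in intermediate degrees.
\end{abstract}

\maketitle

\tableofcontents

%===============================================

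\section{Introduction}

This article concerns a conjecture of A.~Katok and S.~Katok \cite{KK95}, according to which the smooth cohomology of a standard hyperbolic $\RR^d$-action is nontrivial only in degree $d$. The first results on it for Weyl chamber flows are due to F.~Ram\'irez \cite{Ram13a}, who treated irreducible quotients of $\SL(2,\RR)^d$ by detailed calculations in the unitary dual. We show that his theorems follow from one inequality between the raising and lowering operators of $\mathfrak{sl}(2,\RR)$.

\subsection{Historical context and problem statement}

By Liv\v{s}ic's theorem \cite{Liv72}, periodic orbits decide whether a function is a coboundary over a transitive Anosov flow. A.~Katok and R.~Spatzier \cite{KS94} found that for standard Anosov actions of higher rank, every smooth real $1$-cocycle is cohomologous to a constant. The smooth part of the Katok--Katok conjecture extends both statements.

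\begin{conjecture*}[Katok--Katok]
Over a standard partially hyperbolic action of $\ZZ^d$ or $\RR^d$, $d\geq2$, smooth cocycles of degrees $1,\dots,d-1$ are cohomologous to constant cocycles, and a smooth $d$-cocycle whose integral over each closed orbit vanishes is a coboundary.
\end{conjecture*}

Its authors settled the case of toral automorphisms \cite{KK95,KK05}. For $\SL(2,\RR)^d/\Gamma$, Ram\'irez proved the first assertion, and the second with invariant distributions in place of closed orbits. He later extended his method to products of the groups $\mathrm{SO}^\circ(N,1)$ \cite{Ram13b}.

The proof in \cite{Ram13a} follows the scheme of L.~Flaminio and G.~Forni \cite{FF03}. It starts from D.~Mieczkowski's solution of the case $d=1$ by Green's functions \cite{Mie06}. It then needs two-sided asymptotics for the invariant distributions, separately in the principal, complementary and discrete series. These feed two inductions on $d$, and the solutions are finally assembled over a direct integral. Our aim is a proof that needs none of these steps.

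\subsection{Statements of results}

Let $G=G_1\times\dots\times G_d$ with $G_j=\SL(2,\RR)$, and let $X_j$ be the element $\mathrm{diag}(\frac12,-\frac12)$ of the Lie algebra of $G_j$. The $X_j$ span an abelian algebra $\mathfrak a$ and generate an $\RR^d$-action on $G/\Gamma$. As in \cite{Ram13a}, we call a function on $G/\Gamma$ \emph{smooth} if it is a smooth vector of $L^2(G/\Gamma)$. For cocompact $\Gamma$ this is the usual notion. The next two statements are Theorems~1.1 and~1.2 of \cite{Ram13a}.

\begin{theorem}\label{one}
Let $\Gamma$ be an irreducible lattice in $G$. A smooth function on $G/\Gamma$ that is annihilated by all $\mathfrak a$-invariant distributions equals $X_1g_1+\dots+X_dg_d$ for some smooth functions $g_1,\dots,g_d$.
\end{theorem}

\begin{theorem}\label{two}
Let $\Gamma$ be an irreducible lattice in $G$, and let $1\leq n\leq d-1$. Every smooth $n$-cocycle over the $\RR^d$-action on $G/\Gamma$ is smoothly cohomologous to a constant one.
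\end{theorem}

\subsection{A note on the method and its sources}

We construct a \emph{left} inverse $L_j$ of $X_j$. It is defined on all smooth vectors, so the obstructions never have to be computed. It also commutes with the other factors, so the passage from one factor to $d$ factors is algebraic.

The ingredients have precedents. Identity \eqref{GK} below, and its iteration along Fourier modes, go back to V.~Guillemin and D.~Kazhdan \cite{GK80}. The contraction $E^*R$ that underlies Proposition~\ref{left} is essentially the adjoint of the Beurling transform of G.~Paternain, M.~Salo and G.~Uhlmann \cite{PSU15}; see \cite{PS18} for related estimates on transport equations. Z.~J.~Wang \cite{Wan18} obtains tame splittings for the twisted equation $(X+m)g=f$ from a downward recursion like ours, which is estimated there series by series. The formula in Section~\ref{intermediate} is the usual homotopy for a product of complexes, familiar from the Poincar\'e lemma with compact supports \cite[\S4]{BT82}. S.~Cosentino and L.~Flaminio \cite{CF15} construct tame primitives in all degrees for abelian actions on Heisenberg nilmanifolds. What we add is that the recursion can be solved by least squares on entire weight spaces, where the Guillemin--Kazhdan identity and the spectral gap suffice to control it.

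\subsection{Definitions}

An \emph{$n$-form} with values in a space of vectors on which $\mathfrak a$ acts is an alternating $n$-linear map $\omega$ from $\mathfrak a^n$ to that space. For a list of indices $J=(j_1,\dots,j_n)$ we write $\omega(X_J)=\omega(X_{j_1},\dots,X_{j_n})$, and $J_a$ denotes $J$ with its $a$th entry deleted. The \emph{exterior derivative} of an $(n-1)$-form $\eta$ is
\[
	\di\eta(X_J)=\sum_{a=1}^{n}(-1)^{a+1}X_{j_a}\,\eta(X_{J_a}).
\]
We call $\omega$ a \emph{cocycle} if $\di\omega=0$, and we call two cocycles \emph{cohomologous} if their difference is some $\di\eta$. In degree $d$, the equation $\di\eta=\omega$ amounts to
\begin{equation}\label{cobeq}
	X_1g_1+\dots+X_dg_d=f.
\end{equation}

%===============================================

\section{Main results}\label{main}

Let $\HH$ carry a unitary representation of $G$. Put
\[
	X=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
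	Y=\frac12\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
	\Theta=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and let a subscript $j$ indicate the copy in the $j$th factor. The Casimir operators and the Laplacian are
\[
	\Box_j=-X_j^2-Y_j^2+\Theta_j^2,\qquad \Delta=-\sum_{j=1}^d(X_j^2+Y_j^2+\Theta_j^2).
\]
For $t\geq0$, the Sobolev space $W^t$ is the domain of $(1+\Delta)^{t/2}$, with norm $\norm{f}_t=\norm{(1+\Delta)^{t/2}f}$. Derivatives of vectors outside $W^1$ are understood weakly. We write $\II^t$ for the space of \emph{invariant distributions} of order $t$. These are the continuous linear functionals $\D$ on $W^t$ with $\D(X_jh)=0$ for all $j$ and all smooth $h$.

Our standing hypothesis is the \emph{spectral gap} condition: for some $\mu_0>0$,
\begin{equation}\label{gap}
	\sigma(\Box_j)\cap(0,\mu_0)=\emptyset\qquad(j=1,\dots,d).
\end{equation}
Constants $C$ depend only on $\mu_0$, $d$ and the Sobolev orders involved.

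\begin{result}[Top-degree cohomology]\label{a}
Assume \eqref{gap}, and let $f\in W^{2d-1}$ be annihilated by $\II^{2d-1}$. Then \eqref{cobeq} has a solution $g_1,\dots,g_d\in\HH$, linear in $f$, such that
\[
	\norm{g_j}_t\leq C\norm{f}_{t+2d-1}
\]
for every $t\geq0$ for which the right side is finite.
\end{result}

\begin{result}[Intermediate cohomology]\label{b}
Assume \eqref{gap}, and that no $G_j$ fixes a nonzero vector. Let $1\leq n\leq d-1$, and let $\omega$ be an $n$-cocycle with values in $W^{2n+2}$. Then $\omega=\di\eta$ for an $(n-1)$-form $\eta$, linear in $\omega$, such that
\[
	\norm{\eta(X_I)}_t\leq C\norm{\omega(X_j,X_I)}_{t+2n-1}
\]
for every $t\geq0$ for which the right side is finite. Here $I$ is any increasing list of $n-1$ indices, and $j$ is the least index missing from $I$.
\end{result}

\begin{remark*}
The corresponding theorems in \cite[Section~2]{Ram13a} take $s>1$ and $t<s-1$. They bound the $W^t$ norm of the solution by the $W^{s_d}$ norm of the data, where
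\[
	s_d=2^{d-1}s+\sum_{i=1}^{d-1}2^{i-1}(2s+d-i)\geq s+3(d-1).
\]
To recover them, apply Theorems~\ref{a} and~\ref{b} with $s-1$ in place of $t$. This is possible because $s_d\geq(s-1)+(2d-1)$, so that also $\II^{2d-1}\subset\II^{s_d}$, and because $s_d\geq2d\geq2n+2$ when $1\leq n\leq d-1$. In intermediate degrees \cite{Ram13a} assumes that almost every irreducible component has no trivial factor, which implies our hypothesis on fixed vectors.
\end{remark*}

\begin{remark*}
One clause of the original needs correction. In the arXiv text of \cite{Ram13a}, the estimate in intermediate degrees reads
\begin{equation}\label{min}
	\norm{\eta(X_I)}_t\leq C\min_{l\notin I}\norm{\omega(X_l,X_I)}_{s_d}\qquad\text{for all }I.
\end{equation}
Appendix~\ref{appendix} derives \eqref{min} from Theorem~\ref{b} for $n=1$ and $n=d-1$, and shows that it is false in all other intermediate degrees. For this reason Theorem~\ref{b} has one specified component of $\omega$ in place of the minimum.
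\end{remark*}

%===============================================

\section{Unitary representations of $\SL(2,\RR)$}\label{reps}

We use two general facts about unitary representations of Lie groups. First, $\Delta$ and the $\Box_j$ are essentially self-adjoint on the space $\Cinf(\HH)$ of smooth vectors \cite{NS59}. Second, $\Cinf(\HH)=\bigcap_tW^t$, and each element of the Lie algebra is bounded from $W^{t+1}$ to $W^t$ for $t\geq0$, with a bound independent of the representation (see \cite{Nel59,Goo69} for integer $t$, and interpolate).

\subsection{Raising and lowering operators}

Fix a factor $G_j$ and drop the subscript. Set
\[
	N=-i\Theta,\qquad E=\tfrac12(X-iY),\qquad E^*=-\tfrac12(X+iY).
\]
On smooth vectors $E^*$ is adjoint to $E$. The relations $[X,Y]=-\Theta$, $[\Theta,X]=Y$ and $[\Theta,Y]=-X$ give
\begin{equation}\label{relations}
	X=E-E^*,\qquad [N,E]=E,\qquad 4E^*E=\Box+N^2+N,\qquad 4EE^*=\Box+N^2-N.
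\end{equation}
Since $\exp(4\pi\Theta)=1$, the space $\HH$ is the orthogonal sum of the eigenspaces of $N$, whose eigenvalues, or \emph{weights}, lie in $\frac12\ZZ$. The operator $E$ raises weights by one and $E^*$ lowers them by one. Subtracting the last two identities in \eqref{relations} shows that a smooth vector $u$ of weight $k$ satisfies
\begin{equation}\label{GK}
	\norm{Eu}^2=\norm{E^*u}^2+\tfrac k2\norm{u}^2.
\end{equation}
The substitution $(E,N)\mapsto(-E^*,-N)$ preserves \eqref{relations} and changes the sign of the weights. We call it the \emph{reflection}.

\subsection{A dense subspace}

The spectral projections of each $\Box_j$ commute with $G$. Hence the self-adjoint operators
\[
	\Box_1,\dots,\Box_d,\ N_1,\dots,N_d
\]
have a joint spectral measure, and $\Delta=\sum_j(\Box_j+2N_j^2)$ is a function of them. Let $\FF$ be the space of vectors with bounded joint spectral support. It is contained and dense in every $W^t$. It is preserved by the Lie algebra, and by every Borel function of these $2d$ operators that is bounded on bounded sets. We compute in $\FF$, so no questions of domain arise.

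The orthogonal projection $Q_j$ onto the $G_j$-fixed vectors commutes with $G$, so it also preserves $\FF$. When a factor has been fixed, $\FF_k$ denotes the vectors of weight $k$ in $\FF$. Each $f\in\FF$ is a finite sum of components $f_k\in\FF_k$, and these are orthogonal in every $W^t$.

%===============================================

\section{Top-degree cohomology}

\subsection{Preparatory lemmas}

Fix a factor, and let $c=\min\{1/6,\mu_0/4\}$. We first invert $E$ on one weight space.

\begin{lemma}\label{step}
For each weight $k\geq0$ there is a linear map $R:\FF_{k+1}\to\FF_k$, equal to a function of $\Box$ times $E^*$, such that $RE=1-Q$ on $\FF_k$ and
\[
	\sqrt{c(1+k)}\,\norm{Rv}\leq\norm{ERv}\leq\norm{v}\qquad(v\in\FF_{k+1}).
\]
\end{lemma}

\begin{proof}
Consider $T=E^*E=\frac14(\Box+k^2+k)$ on the space of weight $k$. If $k>0$, then $k\geq\frac12$, and \eqref{GK} gives $T\geq k/2\geq c(1+k)$. If $k=0$, then $T=\Box/4\geq0$, so by \eqref{gap} its spectrum lies in $\{0\}\cup[c,\infty)$. By \eqref{GK}, a vector in the kernel of $T$ is killed by $E$, $E^*$ and $N$. So in both cases the projection onto this kernel is $Q$.

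Let $T^{-1}$ be zero on the kernel and inverse to $T$ on its orthogonal complement, and put $R=T^{-1}E^*$. Then $RE=1-Q$. The vector $w=Rv$ is orthogonal to the kernel, so
\[
	c(1+k)\norm{w}^2\leq\langle Tw,w\rangle=\langle E^*v,w\rangle\leq\norm{v}\,\norm{Ew}.
\]
Since $\langle Tw,w\rangle=\norm{Ew}^2$, both inequalities follow.
\end{proof}

The next proposition contains all the analysis in the proof.

\begin{proposition}\label{left}
There are linear maps $L_1,\dots,L_d:\FF\to\FF$ such that
\begin{enumerate}
	\item[(i)] $L_jX_j=1-Q_j$;
	\item[(ii)] $L_j$ commutes with $X_l$ and $L_l$ for $l\neq j$;
	\item[(iii)] $\norm{L_jf}_t\leq C\norm{f}_{t+1}$ for all $t\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$ and drop it from the notation. In weight $k+1$, the equation $Xg=f$ reads $Eg_k=f_{k+1}+E^*g_{k+2}$. Given any $f\in\FF$, we therefore set $g_k=0$ for all large $k$ and define, downwards,
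\begin{equation}\label{recursion}
	g_k=R(f_{k+1}+E^*g_{k+2})\qquad(k\geq0).
\end{equation}
Define $g_k$ for $k<0$ by the reflected recursion, and put $Lf=\sum_kg_k$, a finite sum. We write out the arguments for $k\geq0$; the reflection gives them for $k<0$.

(i) Let $f=Xh$. Since $XQ=0$, we may assume $Qh=0$, and then $Qh_k=0$ for every $k$. If $g_{k+2}=h_{k+2}$, then \eqref{recursion} gives $g_k=REh_k=h_k$. By downward induction, $Lf=h$.

(ii) The map $L$ is built from $E$, $E^*$ and functions of $\Box$ and $N$. All of these commute with the corresponding operators of any other factor.

(iii) By Lemma~\ref{step} and \eqref{GK},
\[
	\norm{Eg_k}\leq\norm{f_{k+1}}+\norm{E^*g_{k+2}}\leq\norm{f_{k+1}}+\norm{Eg_{k+2}}.
\]
Iterating this and using Lemma~\ref{step} once more, we get
\begin{equation}\label{tail}
	\norm{g_k}\leq\frac1{\sqrt{c(1+k)}}\sum_m\norm{f_m},
\end{equation}
where, here and below, $m$ runs over $k+1,k+3,\dots$.

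The same bound holds in $W^t$, because the recursion moves weights towards zero. Indeed, write $g_k=\sum_mS_mf_m$, where $S_m=R(E^*R)^{(m-k-1)/2}$ maps $\FF_m$ to $\FF_k$. By \eqref{tail}, $\norm{S_m}\leq(c(1+k))^{-1/2}$. The operator $B=1+\Delta-2N^2$ involves only the Casimir operators and the $N_l$ with $l\neq j$, so its functions commute with $S_m$. On $\FF_k$ we have $1+\Delta=B+2k^2\leq B+2m^2$, while on $\FF_m$ we have $1+\Delta=B+2m^2$. Therefore
\[
	\norm{S_mf_m}_t\leq\bigl\lVert\,|B+2m^2|^{t/2}S_mf_m\bigr\rVert
	=\bigl\lVert S_m|B+2m^2|^{t/2}f_m\bigr\rVert\leq\norm{S_m}\,\norm{f_m}_t.
\]

Finally, $\Delta\geq N^2$ gives $\norm{f_m}_t\leq m^{-1}\norm{f_m}_{t+1}$. Since $\sum_mm^{-2}\leq2/(1+k)$, the Cauchy--Schwarz inequality yields
\[
	\norm{g_k}_t^2\leq\frac1{c(1+k)}\Bigl(\sum_m\frac{\norm{f_m}_{t+1}}{m}\Bigr)^2
	\leq\frac{2}{c(1+k)^2}\,\norm{f}_{t+1}^2.
\]
For $k<0$ the same bound holds with $|k|$ in place of $k$. Summing over $k\in\frac12\ZZ$ proves (iii).
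\end{proof}

Now define operators on $\FF$ by
\[
	P_j=1-X_jL_j,\qquad \Pi_j=P_1\cdots P_{j-1},\qquad H_j=L_j\Pi_j,
\]
with $\Pi_1=1$. By (i), $P_jX_j=X_jQ_j=0$. By (ii), $P_j$ commutes with $P_l$ and $X_l$ for $l\neq j$. It follows that
\begin{equation}\label{telescope}
	X_jH_j=\Pi_j-\Pi_{j+1},\qquad \Pi_jX_l=0\quad\text{for }l<j,
\end{equation}
and that
\begin{equation}\label{rules}
	H_jX_l=\begin{cases}0&\text{if }l<j,\\ (1-Q_j)\Pi_j&\text{if }l=j,\\ X_lH_j&\text{if }l>j.\end{cases}
\end{equation}
By (iii), each $P_l$ loses at most two derivatives, so
\begin{equation}\label{tame}
	\norm{H_jf}_t\leq C\norm{f}_{t+2j-1}\qquad(t\geq0).
\end{equation}
Thus $H_j$ extends to a bounded map $W^{2j-1}\to\HH$. As $\FF$ is dense in every Sobolev space, this one extension satisfies \eqref{tame} for all $t\geq 0$. In particular it preserves $\Cinf(\HH)$.

\subsection{Proof of Theorem \ref{a}}

\begin{proof}
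For $v\in\FF$, define a continuous functional on $W^{2d-1}$ by
\[
	\D_v(h)=\langle h,v\rangle+\sum_{j=1}^d\langle H_jh,X_jv\rangle.
\]
For $h\in\FF$, the skew-symmetry of the $X_j$ and the first identity in \eqref{telescope} give $\D_v(h)=\langle\Pi_{d+1}h,v\rangle$. The second identity then gives $\D_v(X_lh)=0$ for all $l$. By density this persists for $h\in W^{2d}$, so $\D_v\in\II^{2d-1}$.

Hence $\D_v(f)=0$ for every $v\in\FF$. Since $\FF$ is dense in $W^1$, this says that the vectors $g_j=H_jf$ solve \eqref{cobeq}. The estimates follow from \eqref{tame}.
\end{proof}

%===============================================

\section{Intermediate cohomology}\label{intermediate}

In this section all the $Q_j$ vanish. For an $n$-form $\omega$ with $1\leq n\leq d$, define an $(n-1)$-form $H\omega$ by
\begin{equation}\label{homotopy}
	(H\omega)(X_I)=H_j\,\omega(X_j,X_I),\qquad j=\text{the least index missing from }I.
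\end{equation}
Since $j\leq n$, the map $H$ loses at most $2n-1$ derivatives on $n$-forms.

\begin{proposition}\label{identity}
If $1\leq n\leq d-1$, then $\di H\omega+H\di\omega=\omega$ for every $n$-form $\omega$ with values in $W^{2n+2}$.
\end{proposition}

\begin{proof}
Both sides are continuous from $W^{2n+2}$ to $\HH$, so we may assume that $\omega$ takes values in $\FF$. Let $J=(j_1<\dots<j_n)$. As $n<d$, there is a least index $p$ missing from $J$.

If $a<p$, then $j_a=a$, the least index missing from $J_a$ is $a$, and $\omega(X_a,X_{J_a})=(-1)^{a+1}\omega(X_J)$. If $a\geq p$, then $j_a>p$, and the least index missing from $J_a$ is $p$. Hence
\[
	(\di H\omega)(X_J)=\sum_{a<p}X_aH_a\,\omega(X_J)+\sum_{a\geq p}(-1)^{a+1}X_{j_a}H_p\,\omega(X_p,X_{J_a}).
\]
By \eqref{telescope}, the first sum is $(1-\Pi_p)\,\omega(X_J)$. On the other hand, by \eqref{rules},
\begin{align*}
	(H\di\omega)(X_J)&=H_p\Bigl(X_p\,\omega(X_J)-\sum_{a=1}^n(-1)^{a+1}X_{j_a}\,\omega(X_p,X_{J_a})\Bigr)\\
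	&=\Pi_p\,\omega(X_J)-\sum_{a\geq p}(-1)^{a+1}X_{j_a}H_p\,\omega(X_p,X_{J_a}).
\end{align*}
The two expressions add up to $\omega(X_J)$.
\end{proof}

\subsection{Proof of Theorem \ref{b}}

\begin{proof}
Take $\eta=H\omega$. Since $\di\omega=0$, Proposition~\ref{identity} gives $\di\eta=\omega$. The estimate follows from \eqref{homotopy} and \eqref{tame}.
\end{proof}

%===============================================

\section{Proofs of Theorems \ref{one} and \ref{two}}

As in \cite{Ram13a}, the lattice enters only through the following known result, which verifies the hypotheses of Theorems~\ref{a} and~\ref{b}.

\begin{theorem}\label{lattice}
Let $\Gamma$ be an irreducible lattice in $G$. Then the only vectors of $L^2(G/\Gamma)$ fixed by a factor $G_j$ are the constants, and $L^2(G/\Gamma)$ satisfies \eqref{gap} for some $\mu_0>0$.
\end{theorem}

The first assertion is a case of Moore's ergodicity theorem \cite{Moo66}. The second is the strong spectral gap property, which follows from work of D.~Kleinbock and G.~Margulis \cite{KM99} and of L.~Clozel \cite{Clo03}. The introduction of \cite{KeS09} explains the deduction for an arbitrary irreducible lattice.

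\begin{proof}[Proof of Theorem \ref{one}]
Apply Theorem~\ref{a} to $\HH=L^2(G/\Gamma)$. The given function lies in every $W^t$, so the $g_j$ do too, and they are smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\omega$ be a smooth $n$-cocycle, and let $\bar\omega$ be the constant form obtained by averaging $\omega$ over $G/\Gamma$. Then $\omega-\bar\omega$ is a cocycle whose values are smooth vectors orthogonal to the constants. Theorem~\ref{b} applies to the orthogonal complement of the constants. It gives $\omega-\bar\omega=\di\eta$, where $\eta$ takes values in every $W^t$.
\end{proof}

\begin{remark*}
For real data, take real parts of the solutions; this does not increase Sobolev norms. The same two arguments apply to data of finite Sobolev order, with the estimates of Theorems~\ref{a} and~\ref{b}.
\end{remark*}

%===============================================

\appendix

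\section{On the minimum in the estimate for intermediate degrees}\label{appendix}

Nothing above depends on this appendix.

\begin{proposition}
Let $\HH\neq0$ satisfy the hypotheses of Theorem~\ref{b}, and let $s>1$, $t<s-1$ and $1\leq n\leq d-1$. If $n=1$ or $n=d-1$, then every $n$-cocycle with values in $W^{s_d}$ has a primitive satisfying \eqref{min}. If $2\leq n\leq d-2$, then there is a smooth $n$-cocycle with no primitive satisfying \eqref{min}, whatever the constant.
\end{proposition}

\begin{proof}
We may renumber the factors before applying Theorem~\ref{b}. For $n=1$, number them so that $\omega(X_1)$ has the least $W^{s_d}$ norm among the $\omega(X_l)$. For $n=d-1$, let $\omega^l$ be the component of $\omega$ that omits the index $l$, and number the factors so that $\norm{\omega^1}_{s_d}\geq\dots\geq\norm{\omega^d}_{s_d}$. If $I$ omits the indices $j<l$, then Theorem~\ref{b} bounds $\eta(X_I)$ in terms of $\omega^l$. This is the smaller of the two components in \eqref{min}.

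Now let $2\leq n\leq d-2$. Let $\xi_1,\dots,\xi_d$ be the basis dual to $X_1,\dots,X_d$, so that $\di\alpha=\sum_l\xi_l\wedge X_l\alpha$. Write $\di=\di'+\di''$, where $\di'$ consists of the terms $l=1$ and $l=n+1$. Choose $0\neq g\in\FF$ and set
\[
	\omega=\di'\di''(g\,\xi_3\wedge\dots\wedge\xi_n),
\]
the wedge product being empty if $n=2$. The operators $\di'$ and $\di''$ anticommute and square to zero, so $\omega$ is an $n$-cocycle. Moreover $\omega(X_J)=0$ unless $J$ contains exactly one of $1$ and $n+1$.

Let $I$ consist of $n-1$ of the indices $1,\dots,n$. If $1\in I$, then $\omega(X_{n+1},X_I)=0$. If $1\notin I$, then $\omega(X_{n+2},X_I)=0$. So \eqref{min} forces $\eta(X_I)=0$ for all such $I$, and hence $\di\eta(X_1,\dots,X_n)=0$. But $\omega(X_1,\dots,X_n)=X_1X_2g$, which is nonzero by Proposition~\ref{left}(i).
\end{proof}

%===============================================

\end{document}
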